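# A short proof of the central limit theorem for Lipschitz-localized scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błaszczyszyn, Yogeshwaran and Yukich proved a central limit theorem for sums of scores of a dependently marked point process. The scores need only be close in law to local ones, and the variance need only grow like a positive power $n^\nu$ of the volume. We give a short, self-contained proof. It clips the scores once and sums them over unit cubes before using any mixing. This removes the factorial moment expansion of Palm measures, the pointwise mixing theorem for scores, and the Ursell functions. We also show that one moment of order greater than $\max(2,2/\nu)$ can replace moments of all orders, and that this threshold is sharp.

## 1. The theorem

Let $\eta$ be a simple point process on $\mathbb R^d$ whose points $x$ carry marks $U(x)$ in a Polish space. The marks may be dependent, and no stationarity is assumed. We write $\eta\cap A$ for the marked points located in $A$, and $N(A)$ for their number. Put
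$$W_n=[-\tfrac12n^{1/d},\tfrac12n^{1/d}]^d,\qquad \eta_n=\eta\cap W_n .$$

As in [1], the correlation functions $\rho_p$ of the locations are assumed to exist, and each is bounded. The Palm expectations $\mathbb E_{\mathbf x}$, for $\mathbf x=(x_1,\dots,x_p)$, are defined by Campbell's formula
$$\mathbb E\sum_{\mathbf x\in\eta^p}^{\neq}\Phi(\mathbf x,\eta)=\int \mathbb E_{\mathbf x}[\Phi(\mathbf x,\eta)]\,\rho_p(\mathbf x)\,d\mathbf x, \tag{1}$$
where the sum runs over tuples of distinct points. We use nothing else from Palm theory.

For a $p$-tuple $\mathbf x$ and a $q$-tuple $\mathbf y$, let $\operatorname{dist}(\mathbf x,\mathbf y)=\min_{i,j}|x_i-y_j|$ and
$$\Gamma_{\mathbf x,\mathbf y}(\Phi,\Psi)=\mathbb E_{\mathbf x,\mathbf y}[\Phi\Psi]\,\rho_{p+q}(\mathbf x,\mathbf y)-\mathbb E_{\mathbf x}[\Phi]\,\rho_p(\mathbf x)\;\mathbb E_{\mathbf y}[\Psi]\,\rho_q(\mathbf y).$$
For disjoint bounded sets $A,B$ and bounded functions $\Phi(\mathbf x,\eta)$, $\Psi(\mathbf y,\eta)$, formula (1) gives
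$$\operatorname{Cov}\Bigg(\sum_{\mathbf x\in(\eta\cap A)^p}^{\neq}\Phi,\ \sum_{\mathbf y\in(\eta\cap B)^q}^{\neq}\Psi\Bigg)=\int_{A^p\times B^q}\Gamma_{\mathbf x,\mathbf y}(\Phi,\Psi)\,d\mathbf x\,d\mathbf y. \tag{2}$$

Let $\mathrm{BL}(\mathbb R^p)$ be the class of functions bounded by $1$ and $1$-Lipschitz for the $\ell^1$ norm. Throughout, $\psi_1,\psi_2,\dots$ denote nonincreasing functions, each decaying faster than every power. The hypotheses are the following.

**(M) Mixing of the input.** There are $a\in[0,1)$, $b,c>0$ and $K\ge\max(1,\|\rho_1\|_\infty)$ such that
$$\big|\Gamma_{\mathbf x,\mathbf y}\big(F(U(\mathbf x)),G(U(\mathbf y))\big)\big|\le K^{p+q}\,((p+q)!)^a\,e^{-c\operatorname{dist}(\mathbf x,\mathbf y)^b}$$
for all $p,q\ge1$, all $\mathbf x,\mathbf y$ outside a fixed null set, and all measurable $F,G$ bounded by $1$. Here $U(\mathbf x)$ is the vector of marks at $\mathbf x$.

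This condition follows from "summable exponential $\mathbb B$-mixing correlations" [1, Definition 4.8]. There the bound is $C_{p+q}\,\phi(\operatorname{dist}(\mathbf x,\mathbf y))$, with $C_l=O(l^{al})$ and $\phi(s)=O(e^{-cs^b})$, and we have $l^l\le e^l\,l!$.

**(L) Localization.** A score $\xi(x,\mu)$ is a measurable real function of a finite marked configuration $\mu$ and one of its points $x$. Put $\xi_n(x)=\xi(x,\eta_n)$ and $\xi_n(\mathbf x)=(\xi_n(x_i))_{i\le p}$. The *ball version* and the *cluster version* of this vector are, respectively,
$$\xi_n^r(\mathbf x)=\big(\xi(x_i,\ \eta_n\cap B_r(x_i))\big)_{i\le p}\qquad\text{and}\qquad \xi_n^r(\mathbf x)=\big(\xi(x_i,\ \eta_n\cap\textstyle\bigcup_j B_r(x_j))\big)_{i\le p}.$$
Let $d_{\mathbf x}(V,V')=\sup_{h\in \mathrm{BL}}|\mathbb E_{\mathbf x}h(V)-\mathbb E_{\mathbf x}h(V')|$. We require that, for one of the two versions and some constants $\alpha_l\ge0$,
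$$d_{\mathbf x}\big(\xi_n(\mathbf x),\ \xi_n^r(\mathbf x)\big)\le\psi_p(r), \tag{L1}$$
$$d_{\mathbf x,\mathbf y}\big(\xi_n^r(\mathbf x,\mathbf y),\ (\xi_n^r(\mathbf x),\xi_n^r(\mathbf y))\big)\le\psi_{p+q}(r)\quad\text{if }\operatorname{dist}(\mathbf x,\mathbf y)>r^{\alpha_{p+q}}, \tag{L2}$$
for all $n,p,q,r$ and almost all $\mathbf x\in W_n^p$, $\mathbf y\in W_n^q$.

For the ball version (L2) is automatic, and (L) is "fast BL-localization on finite windows" [1, Definition 4.2]. For the cluster version, (L) is "fast BL cluster-localization on finite windows" [1, Definition 4.3].

**(S) Mixing of the scores.** This is an alternative to (M) and (L). The $\xi_n(x)$, $x\in\eta_n$, are now arbitrary real marks, and Palm expectations refer to the process carrying them. We require
$$\big|\Gamma_{\mathbf x,\mathbf y}\big(h(\xi_n(\mathbf x)),h'(\xi_n(\mathbf y))\big)\big|\le\psi_{p+q}(\operatorname{dist}(\mathbf x,\mathbf y))$$
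for all $n,p,q$, all $h\in\mathrm{BL}(\mathbb R^p)$ and $h'\in\mathrm{BL}(\mathbb R^q)$, and almost all $\mathbf x\in W_n^p$, $\mathbf y\in W_n^q$. This is "fast BL-mixing correlations" [1, Definition 3.1].

**(P$_\beta$) Moments.** $\ \sup_n\operatorname{ess\,sup}_{x\in W_n}\mathbb E_x|\xi_n(x)|^\beta<\infty$. In [1] this is assumed under the higher-order Palm measures as well.

Fix a measurable $f:W_1\to[-1,1]$ and set
$$H_n=\sum_{x\in\eta_n}f(n^{-1/d}x)\,\xi_n(x),\qquad\sigma_n^2=\operatorname{Var}H_n .$$

**Theorem 1** ([1, Theorems 5.2 and 3.3]). *Assume either (M) and (L), or (S). Assume (P$_\beta$) for every $\beta\geq 1$, and $\liminf_n n^{-\nu}\sigma_n^2>0$ for some $\nu>0$. Then*
$$\frac{H_n-\mathbb EH_n}{\sigma_n}\Rightarrow\mathcal N(0,1).$$

The case (M) and (L) is the main general result of [1]. The case (S) is the "umbrella" theorem from which [1] deduces it. Our method also gives the following strengthening.

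**Theorem 2.** *In Theorem 1 it suffices to assume (P$_\beta$) for a single $\beta>\max(2,2/\nu)$. For every $\nu\in(0,1]$, the conclusion can fail when $\beta=2/\nu$.*

## 2. Previous work and what is new

Theorem 1 extends results of Nazarov and Sodin [11] for linear statistics, and of Błaszczyszyn, Yogeshwaran and Yukich [2] for stabilizing scores. Fenzl [6] gave quantitative cumulant bounds for stabilizing scores.

Stein's method gives rates of convergence under other hypotheses. Trauthwein and Yukich [13] treat BL-localizing scores with five moments on Poisson input. Cong and Xia [4] and Cong, Xia and Yukich [5] treat stationary input with $\nu>2/3$, under different mixing and stabilization conditions. These results do not imply Theorem 1. To our knowledge, the proof in [1] is the only previous one.

That proof studies the scores at fixed locations under Palm measures, and integrates over the locations at the end. It has four stages.

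1. A factorial moment expansion from [3] is extended to Polish mark spaces and applied to reduced Palm measures (Theorem 6.1 and Lemmas 6.2–6.3 of [1]).
2. Pointwise mixing of the scores is deduced, for each notion of localization in turn (Theorem 4.9).
3. A distance-dependent truncation transfers this mixing to unbounded mixed moments (Lemma 7.3).
4. Ursell functions of the weighted random measure are bounded and integrated, using identities from [2] (Lemma 7.1 and Theorem 7.2).

We also finish with cumulants and Marcinkiewicz's theorem, but two changes make these four stages unnecessary.

- **Sum first.** A sum of localized scores over a few cubes is a function of the *unconditioned* process in a bounded set. Inclusion–exclusion on a finite set then controls its covariances, and no Palm measure has to be expanded. The cumulants that appear are those of finitely many ordinary random variables.
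- **Clip once.** We clip all scores at one level, a small power of $n$. Every product we need to factorize is then a bounded Lipschitz function of the scores, so the hypotheses apply to it directly. The cost is $L^k$ in the $k$th cumulant, where $L$ is the clipping level, and the polynomial variance bound absorbs it.

The new contributions are this proof and Theorem 2. After their Theorem 5.2, the authors of [1] ask whether $2+\varepsilon$ moments suffice. They prove this for stationary input, translation-invariant scores and volume-order variance. Theorem 2 removes both invariance assumptions and finds the threshold for every $\nu\in(0,1]$.

The individual tools are known. Poinas [12] used inclusion–exclusion to bound mixing coefficients by correlation functions, and Lemma 1 adapts his argument to marks and unbounded functions. Deriving linear growth of cumulants from clustering, as in Lemma 3, is classical; see [9, 11]. Lemma 4 is due to Janson [8], building on Marcinkiewicz [10]. We prove all four lemmas below, using only textbook facts.

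## 3. Proof of Theorem 1

Call the nonempty sets $Q_z=W_n\cap(z+[0,1)^d)$, $z\in\mathbb Z^d$, *cells*. There are at most $3^dn$ of them. For $g:\mathbb R\to\mathbb R$ put
$$Y_z(g)=\sum_{x\in\eta\cap Q_z}f(n^{-1/d}x)\,g(\xi_n(x)),\qquad S_n(g)=\sum_zY_z(g).$$
Constants, including those implied by $O(\cdot)$, never depend on $n$, on the cells, or on $g\in\mathrm{BL}(\mathbb R)$.

Since each $\rho_p$ is bounded, every moment of $N(Q_z)$ is $O(1)$. For $g\in\mathrm{BL}(\mathbb R)$ we have $|Y_z(g)|\le N(Q_z)$, so every mixed moment of the $Y_z(g)$ of fixed order is $O(1)$ too.

### Inclusion–exclusion

**Lemma 1.** *Assume (M). Let $A,B$ be bounded Borel sets, each of volume at most $v$, at distance at least $s>0$. Let $F,G$ be measurable functions of finite marked configurations with $|F(\mu)|,|G(\mu)|\le2^{|\mu|}$. Then*
$$|\operatorname{Cov}(F(\eta\cap A),G(\eta\cap B))|\le2\exp\big((12Kv)^{1/(1-a)}-cs^b\big).$$

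*Proof.* For $t>0$ and $y=(2t)^{1/(1-a)}$ we have
$$\sum_{l\ge0}t^l(l!)^{a-1}=\sum_{l\ge0}2^{-l}\Big(\frac{y^l}{l!}\Big)^{1-a}\le2e^{y}. \tag{3}$$

Put $\Delta F(\mu)=\sum_{\mu'\subset\mu}(-1)^{|\mu\setminus\mu'|}F(\mu')$, so that $|\Delta F(\mu)|\le3^{|\mu|}$. Inclusion–exclusion gives
$$F(\eta\cap A)=\sum_{p\ge0}F_p,\qquad F_p=\sum_{\mu\subset\eta\cap A,\ |\mu|=p}\Delta F(\mu).$$
Define $G_q$ in the same way. The terms $F_0$ and $G_0$ are constants.

Once the $p$ locations are fixed, $\Delta F$ is a function of their marks, bounded by $3^p$. So (2) and (M) give, for $p,q\ge1$,
$$|\operatorname{Cov}(F_p,G_q)|\le\frac{(3Kv)^{p+q}\,((p+q)!)^a}{p!\,q!}\,e^{-cs^b}.$$
The sum over $p,q$ is at most $e^{-cs^b}\sum_l(6Kv)^l(l!)^{a-1}$, and (3) gives the stated bound.

It remains to justify summing the covariances term by term. We have $\sum_p|F_p|\le4^{N(A)}$ and $\sum_q|G_q|\le4^{N(B)}$, so it suffices that $4^{N(A\cup B)}$ be integrable. Condition (M) with $q=1$ and constant test functions gives $\|\rho_l\|_\infty\le K\|\rho_{l-1}\|_\infty+K^l(l!)^a$. By induction, $\|\rho_l\|_\infty\le(2K)^l(l!)^a$. Hence, by (3),
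$$\mathbb E\,4^{N(A\cup B)}=\sum_{l\ge0}3^l\,\mathbb E\binom{N(A\cup B)}{l}\le\sum_{l\ge0}(12Kv)^l(l!)^{a-1}<\infty.\qquad\square$$

### Distant cells decorrelate

From now on assume either (M) and (L), or (S). Given $g\in\mathrm{BL}(\mathbb R)$ and cells $Q_{z_1},\dots,Q_{z_k}$, with repetitions allowed, write $Y_I=\prod_{i\in I}Y_{z_i}(g)$ for $I\subset\{1,\dots,k\}$.

**Lemma 2.** *Fix $k,m\geq 1$. Let $I,J\subset\{1,\dots,k\}$ be disjoint, and suppose the cells indexed by $I$ are at distance at least $s\ge 0$ from those indexed by $J$. Then*
$$\operatorname{Cov}(Y_I,Y_J)=O\big((1+s)^{-m}\big).$$

*Proof.* We may assume that $I,J$ are nonempty and, since mixed moments are bounded, that $s$ is large.

Multiply out $Y_I$, and group the terms according to which of the chosen points coincide. This writes $Y_I$ as a sum, over the partitions of $I$, of variables
$$T=\sum_{\mathbf x\in\eta_n^p}^{\neq}w(\mathbf x)\,h(\xi_n(\mathbf x)),\qquad h(t_1,\dots,t_p)=\prod_{j=1}^p g(t_j)^{k_j}.$$
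Here $k_1,\dots,k_p$ are the block sizes of the partition. The weight $w$ is deterministic, satisfies $|w|\le1$, and vanishes outside a product of $p$ cells indexed by $I$. This product has volume at most $1$.

Likewise, $Y_J$ is a sum of variables $T'=\sum_{\mathbf y\in\eta_n^q}^{\neq}w'(\mathbf y)\,h'(\xi_n(\mathbf y))$. It suffices to bound $\operatorname{Cov}(T,T')$. Each of the functions $h(t)$, $h'(t')$ and $h(t)h'(t')$ is a product of at most $k$ factors $g$, so it belongs to $k\cdot\mathrm{BL}$.

Under (S), formula (2) gives $|\operatorname{Cov}(T,T')|\le k^2\psi_{p+q}(s)$, and we are done.

Under (M) and (L), put $r=s^\gamma$, where $\gamma\in(0,1)$ is so small that
$$\gamma\,\alpha_{p+q}<1\qquad\text{and}\qquad\gamma d<b(1-a).$$
Define $T_r$ and $T'_r$ by replacing $\xi_n(\mathbf x)$ and $\xi_n(\mathbf y)$ with $\xi_n^r(\mathbf x)$ and $\xi_n^r(\mathbf y)$. By (1) and (L1),
$$\mathbb ET-\mathbb ET_r=O(\psi_p(r)),\qquad\mathbb ET'-\mathbb ET'_r=O(\psi_q(r)).$$
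The product $TT'$ is a sum over tuples $(\mathbf x,\mathbf y)$ of distinct points with $\operatorname{dist}(\mathbf x,\mathbf y)\ge s>r^{\alpha_{p+q}}$. So (1), (L1) and (L2) give
$$\mathbb E[TT']-\mathbb E[T_rT'_r]=O(\psi_{p+q}(r)).$$
All these expectations are $O(1)$. Therefore
$$\operatorname{Cov}(T,T')=\operatorname{Cov}(T_r,T'_r)+O(s^{-m}).$$

Let $A$ be the set of points of $W_n$ within distance $r$ of a cell indexed by $I$, and define $B$ from $J$ in the same way. These sets have volume at most $k(3r)^d$, and their distance is at least $s-2r\ge s/2$. For either version of $\xi_n^r$, the variable $T_r$ is a function of $\eta\cap A$, and
$$|T_r|\le p!\binom{N(A)}{p}\le k!\,2^{N(A)}.$$
The same holds for $T'_r$ and $B$. By Lemma 1,
$$|\operatorname{Cov}(T_r,T'_r)|\le C\exp\big(Cs^{\gamma d/(1-a)}-c(s/2)^b\big)=O(s^{-m}).\qquad\square$$

### Cumulants

Recall that the joint cumulant of $X_1,\dots,X_k$ is
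$$\kappa(X_1,\dots,X_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{V\in\pi}\mathbb E\prod_{i\in V}X_i, \tag{4}$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. It is multilinear, and it vanishes if the variables split into two nonempty independent families. The $k$th cumulant of $X$ is $\kappa_k(X)=\kappa(X,\dots,X)$.

**Lemma 3.** *For each $k\ge2$, $\ \kappa_k(S_n(g))=O(n)$ uniformly in $g\in\mathrm{BL}(\mathbb R)$.*

*Proof.* By multilinearity, $\kappa_k(S_n(g))$ is the sum of $\kappa(Y_{z_1}(g),\dots,Y_{z_k}(g))$ over all $k$-tuples of cells. Fix a tuple and let $D=\max_{i,j}|z_i-z_j|_\infty$. We claim that its cumulant is $O((1+D)^{-m})$ for every $m$. For $D\le k$ this holds because mixed moments are bounded.

For $D>k$, choose a coordinate in which the $z_i$ have range $D$, and cut at the largest gap. This splits $\{1,\dots,k\}$ into nonempty sets $I,J$ whose cells are at distance at least $D/k-1$. By Lemma 2, for every $V\subset\{1,\dots,k\}$,
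$$\mathbb EY_V=\mathbb EY_{V\cap I}\;\mathbb EY_{V\cap J}+O(D^{-m}).$$
Substitute this into (4). The main terms give the cumulant that the variables would have if the families indexed by $I$ and $J$ were independent, which is zero. This proves the claim.

At most $3^dn(2D+1)^{dk}$ tuples have a given value of $D$. Take $m=dk+2$ and sum over $D$. $\square$

**Lemma 4** (Marcinkiewicz, Janson). *Let $Z_n$ be centred random variables with all moments finite and $\operatorname{Var}Z_n\to1$. Suppose that, for some $k_0\ge2$, we have $\kappa_k(Z_n)\to0$ for every $k>k_0$. Then $Z_n\Rightarrow\mathcal N(0,1)$.*

*Proof.* Let $\lambda_n=\max_{2\le k\le k_0}|\kappa_k(Z_n)|^{1/k}$, so that $\liminf\lambda_n\ge1$. Each cumulant of $Z_n/\lambda_n$ is bounded in $n$, and hence so is each moment. Thus every subsequence has a further subsequence along which $Z_n/\lambda_n$ converges, in law and with all moments, to some $X$.

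The cumulants $c_k$ of $X$ satisfy $c_1=0$, $\max_k|c_k|=1$, and $c_k=0$ for $k>k_0$. So $P(z)=\sum_kc_kz^k/k!$ is a polynomial of some degree $j\ge2$. The moments of $X$ are the derivatives at $0$ of the entire function $e^P$. Hence $\mathbb E\cosh(tX)<\infty$ for all real $t$, and $\mathbb Ee^{zX}=e^{P(z)}$ for all $z\in\mathbb C$.

The inequality $|\mathbb Ee^{zX}|\le\mathbb Ee^{X\operatorname{Re}z}$ now says that $\operatorname{Re}P(z)\le P(\operatorname{Re}z)$. Put $z=te^{i\theta}$, divide by $t^j$, and let $t\to\infty$. This gives
$$c_j\cos(j\theta)\le c_j\cos^j\theta\qquad\text{for all }\theta.$$
If $j\ge3$, this fails at $\theta=2\pi/j$ when $c_j>0$, and at $\theta=\pi/j$ when $c_j<0$. So $j=2$, $c_2=1$, and $X$ is standard normal.

Finally, $\operatorname{Var}(Z_n/\lambda_n)\to1$ forces $\lambda_n\to1$ along the chosen subsequence, so $Z_n\Rightarrow\mathcal N(0,1)$ along it. The original subsequence was arbitrary. $\square$

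### Clipping and conclusion

Fix $u>\max(2,2/\nu)$ and put
$$L=n^{1/u},\qquad\tau_L(t)=\max(-L,\min(t,L)),\qquad R_n=H_n-S_n(\tau_L).$$
Then $L/\sigma_n=O(n^{-\delta})$, where $\delta=\nu/2-1/u>0$. We first show that
$$\operatorname{Var}R_n=o(\sigma_n^2). \tag{5}$$
This is the only place where moments of the scores are used.

Let $a_x=|\xi_n(x)|^{u+1}$. Since $|t-\tau_L(t)|\le L^{-u}|t|^{u+1}$, we have $|R_n|\le n^{-1}\sum_{x\in\eta_n}a_x$. In each cell $Q$,
$$\Big(\sum_{x\in\eta\cap Q}a_x\Big)^2\le N(Q)\sum_{x\in\eta\cap Q}a_x^2\le N(Q)^3+\sum_{x\in\eta\cap Q}a_x^4 .$$
The right side has expectation $O(1)$, by (1) and (P$_{4u+4}$). Minkowski's inequality over the $O(n)$ cells gives $\|R_n\|_2=O(1)$, which proves (5).

By (5), the variable $Z_n=(S_n(\tau_L)-\mathbb ES_n(\tau_L))/\sigma_n$ differs from $(H_n-\mathbb EH_n)/\sigma_n$ by $o(1)$ in $L^2$. In particular, $\operatorname{Var}Z_n\to1$. Since $\tau_L/L\in\mathrm{BL}(\mathbb R)$, Lemma 3 gives
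$$\kappa_k(Z_n)=O\big(n(L/\sigma_n)^k\big)=O(n^{1-k\delta}),$$
which tends to zero for all large $k$. Lemma 4 completes the proof of Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

**Sufficiency.** Choose $u$ above so that $\max(2,2/\nu)<u<\beta$, and let $\theta=\sqrt{u/\beta}\in(0,1)$. Only (5) needs a new proof.

For $\ell\ge1$, the function $g_\ell=(\tau_{2\ell}-\tau_\ell)/\ell$ lies in $\mathrm{BL}(\mathbb R)$ and vanishes on $[-\ell,\ell]$. So $|Y_z(g_\ell)|\le M_z$, where $M_z$ counts the points $x\in\eta\cap Q_z$ with $|\xi_n(x)|>\ell$. By (1) and (P$_\beta$), $\mathbb EM_z=O(\ell^{-\beta})$. By Hölder's inequality,
$$\mathbb EM_z^2\le\mathbb E\big[M_z^\theta N(Q_z)^{2-\theta}\big]\le C(\mathbb EM_z)^\theta=O(\ell^{-\beta\theta}).$$

Thus $\operatorname{Cov}(Y_z(g_\ell),Y_{z'}(g_\ell))$ is $O(\ell^{-\beta\theta})$. By Lemma 2, it is also $O((1+|z-z'|_\infty)^{-m})$. Take the geometric mean of these bounds with weights $\theta$ and $1-\theta$, choose $m>d/(1-\theta)$, and sum over $z,z'$. We obtain
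$$\operatorname{Var}S_n(g_\ell)=O(n\ell^{-u}).$$

Telescoping gives $R_n=\sum_{j\ge0}2^jL\,S_n(g_{2^jL})$ almost surely. The series also converges absolutely in $L^2$, because $u>2$ and $\mathbb ES_n(g_\ell)=O(n\ell^{-\beta})$. Therefore
$$\sqrt{\operatorname{Var}R_n}\le C\sqrt n\sum_{j\ge0}(2^jL)^{1-u/2}=O\big(\sqrt n\,L^{1-u/2}\big)=O(L)=o(\sigma_n).$$
This proves (5).

**Sharpness.** The obstruction is the usual one in Lyapunov's theorem; a similar example for independent variables appears in [7]. Let $\nu\in(0,1]$ and $\beta=2/\nu$. Put $v(x)=\max(1,(2|x|_\infty)^d)$, so that $W_n=\{v\le n\}$.

Let $\eta$ be a unit-rate Poisson process with independent marks. Let $U(x)$ take each of the values $\pm v(x)^{1/\beta}$ with probability $1/(2v(x))$, and the value $0$ otherwise. Take $\xi(x,\mu)=U(x)$ and $f=1$. The left sides in (M) and (L) vanish, and $\mathbb E_x|\xi_n(x)|^\beta=1$.

The sum $H_n$ is symmetric and compound Poisson. For even $k$,
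$$\kappa_k(H_n)=\int_{W_n}v(x)^{k/\beta-1}\,dx=1+\int_1^nt^{k/\beta-1}\,dt\sim\frac\beta k\,n^{k/\beta}.$$
So $\sigma_n^2\sim(\beta/2)n^\nu$, and the sixth moment of $H_n/\sigma_n$ is bounded. Convergence to $\mathcal N(0,1)$ would therefore force $\kappa_4(H_n/\sigma_n)\to0$. But $\kappa_4(H_n/\sigma_n)\to1/\beta$. $\blacksquare$

## 5. Two remarks

**Scores of the whole process.** If $\xi$ is defined on infinite configurations, replace $\eta_n$ by $\eta$ in the definitions of $\xi_n$ and $\xi_n^r$. The only change in the proof is that the sets $A,B$ in Lemma 2 are no longer intersected with $W_n$. This gives [1, Proposition 5.5(i)], under the weaker moment condition of Theorem 2.

**Several scores.** Assume (M), and let finitely many scores satisfy (L) jointly and (P$_\beta$) for some $\beta>2$. Suppose the covariance matrix of their sums, divided by $n$, converges. Then the centred vector of sums, divided by $\sqrt n$, has a Gaussian limit, by the Cramér–Wold device. Indeed, a linear combination with positive limiting variance is covered by Theorem 2 with $\nu=1$, and any other tends to zero in $L^2$. Stationarity is thus needed in [1, Theorem 5.4] only to obtain the limiting covariances. That is a separate result [1, Proposition 5.3], which we neither use nor reprove.

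## References

1. B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich, *Limit theory for Lipschitz-localized statistics in random geometric models*, arXiv:2605.28430 (2026).
2. B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich, *Limit theory for geometric statistics of point processes having fast decay of correlations*, Ann. Probab. 47 (2019), 835–895.
3. B. Błaszczyszyn, E. Merzbach and V. Schmidt, *A note on expansion for functionals of spatial marked point processes*, Statist. Probab. Lett. 36 (1997), 299–306.
4. T. Cong and A. Xia, *Convergence rate for geometric statistics of point processes with fast decay dependence*, arXiv:2205.13211 (2022).
5. T. Cong, A. Xia and J. E. Yukich, *Quantitative CLTs for geometric statistics of dependent marked point processes*, arXiv:2606.27898 (2026).
6. M. Fenzl, *Asymptotic results for stabilizing functionals of point processes having fast decay of correlations*, arXiv:1909.13274 (2019).
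7. M. Janisch and T. Lehéricy, *Berry–Esseen-type estimates for random variables with a sparse dependency graph*, arXiv:2212.02590 (2022).
8. S. Janson, *Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs*, Ann. Probab. 16 (1988), 305–312.
9. V. A. Malyshev, *A central limit theorem for Gibbsian random fields*, Dokl. Akad. Nauk SSSR 224 (1975), 35–38.
10. J. Marcinkiewicz, *Sur une propriété de la loi de Gauss*, Math. Z. 44 (1939), 612–618.
11. F. Nazarov and M. Sodin, *Correlation functions for random complex zeroes: strong clustering and local universality*, Comm. Math. Phys. 310 (2012), 75–98.
12. A. Poinas, *A bound of the β-mixing coefficient for point processes in terms of their intensity functions*, arXiv:1806.05910 (2018).
13. T. Trauthwein and J. E. Yukich, *Second-order Poincaré inequalities and localization on the Poisson space*, arXiv:2605.23292 (2026).
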